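\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=2.4cm]{geometry}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bx}{\pmb{x}}
\newcommand{\by}{\pmb{y}}
\newcommand{\bz}{\pmb{z}}
\newcommand{\bv}{\pmb{v}}
\newcommand{\bw}{\pmb{w}}
\newcommand{\den}{\operatorname{den}}
\newcommand{\sect}[1]{\par\vskip0.5cm{\bf #1}\par\nopagebreak\vskip0.3cm}
\newenvironment{st}[1]{\par\vskip0.3cm{\bf #1}\ \itshape}{\par\vskip0.3cm}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\Huge On badly approximable matrices}
\vskip1cm

Akhunzhanov and Moshchevitin \cite{AM} characterized badly approximable vectors by the ratios of consecutive best approximations. We extend both halves of their criterion to matrices of every size, find what it becomes without any independence hypothesis, and give a quantitative form with optimal exponents. We also list all the cases in which the ratios of the ordinary best approximation vectors of a matrix and its transpose give such a criterion.

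\sect{1. Badly approximable matrices and best approximation vectors.}

Let $\Theta$ be a real matrix with $n$ rows and $m$ columns, and let $d=m+n$. We write $|\cdot|$ for the Euclidean norm and the associated operator norm, and $|\cdot|_\infty$ for the largest absolute value of an entry. Implied constants depend only on $m$ and $n$, unless a subscript indicates otherwise. Put
$$
\Lambda=\{(\bx,\by):\ \by=\Theta\bx-\pmb a,\ \ \bx\in\Z^m,\ \pmb a\in\Z^n\},\qquad
c(\Theta)=\inf_{(\bx,\by)\in\Lambda,\ \bx\ne\pmb0}|\bx|^m|\by|^n .
$$
The matrix $\Theta$ is {\it badly approximable} if $c(\Theta)>0$.

Let $\mathcal S\subset\Lambda$ be a set on which $\by$ never vanishes but takes arbitrarily small values. A point of $\mathcal S$ is a {\it best approximation in} $\mathcal S$ if its pair $(|\bx|_\infty,|\by|_\infty)$ is minimal for the coordinatewise order. The minimal pairs $(X_\nu,L_\nu)$ form a sequence with
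$$
X_1<X_2<\dots,\qquad L_1>L_2>\dots .
$$
For $\mathcal S=\Lambda\setminus\{\pmb0\}$ we get the ordinary best approximations, preceded by the pair $(0,1)$. Following \cite{MMS}, we consider the conditions
$$
{\rm(B)}\quad\limsup_{\nu\to\infty}\frac{X_{\nu+1}}{X_\nu}<\infty,\qquad\qquad
{\rm(C)}\quad\limsup_{\nu\to\infty}\frac{L_\nu}{L_{\nu+1}}<\infty .
$$
They refer to the ordinary best approximations unless $\mathcal S$ is specified. The same conditions for $\Theta^\top$ are denoted by $({\rm B}^\top)$ and $({\rm C}^\top)$. A badly approximable matrix satisfies all four.

\begin{st}{Theorem A \cite[Theorem 1]{AM}.}
Let the entries of $\Theta$ be linearly independent over $\mathbb Q$ together with $1$. For $m=1$, bad approximability is equivalent to {\rm(B)}. For $n=1$, it is equivalent to {\rm(C)}.
\end{st}

The two conditions cannot be interchanged here, see \cite{AM,Su,MMS}. Marnat, Moshchevitin and Schleischitz \cite{MMS} proved that for $m,n\ge2$ even (B) and (C) together do not imply bad approximability. They studied the Diophantine exponents allowed by these conditions, and Lavrov \cite{La} obtained the sharp bounds which they had conjectured. These works give no ratio criterion for $m,n\ge2$. We show that there is one, if the number $q$ and the value of the linear form are replaced by determinants.

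\sect{2. Rational matrices and determinants of remainders.}

We call a subspace $V\subset\R^d$ {\it rational} if it is spanned by points of $\Lambda$, that is, if it is rational in the coordinates $(\bx,\pmb a)$. Let $s(V)$ be the rank of the map $(\bx,\by)\mapsto\by$ on $V$. We call $\Theta$ {\it semistable} if
\begin{equation}\label{ss}
s(V)\ge\frac nd\,\dim V\qquad\text{for every rational }V.
\end{equation}
Applied to lines and hyperplanes, (\ref{ss}) says that
\begin{equation}\label{ti}
\Theta\bx\notin\Z^n,\quad\Theta^\top\bw\notin\Z^m\qquad\text{for all non-zero integer }\bx,\bw .
\end{equation}
For $\min(m,n)=1$, semistability is exactly the independence hypothesis of Theorem A. In all dimensions it is necessary for bad approximability (see Section 4).

For an arbitrary $\Theta$, let $h$ be the greatest convex function on $[0,d]$ with $h(\dim V)\le s(V)$ for all rational $V$. This is the Harder--Narasimhan polygon familiar from the work of Faltings and W\"ustholz, see \cite{BS}. Put
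$$
\sigma_k=h(k)-h(k-1),\qquad\beta=\sum_{k=1}^d\sigma_k(1-\sigma_k).
$$
As $\sum\sigma_k=n$, we have $\beta\le mn/d$. Equality means that all $\sigma_k=n/d$, that is, that $\Theta$ is semistable.

In the next definitions we assume only that $\Theta$ has an irrational entry.

The {\it denominator} $\den R$ of a rational $n\times m$ matrix $R$ is the least value of $|\det Q|$ over all representations $R=AQ^{-1}$ with integer matrices $A,Q$. For bounded $R$ it is comparable with the height of the graph of $R$ in the sense of Schmidt \cite{Sch}. Consider the step function
$$
\psi(H)=\min_{\den R\le H}\ (\den R)^{1/m}\,|\Theta-R|_\infty,\qquad H\ge1 .
$$
It is positive, and it tends to zero by Dirichlet's theorem, since $\den(A/q)\le q^m$. Let $q_1=1$, and let $q_2<q_3<\dots$ be its points of discontinuity. For $m=1$ these are the usual denominators of the best simultaneous approximations.

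Next, by a {\it system} we mean $n$ points of $\Lambda$, written as the columns of a matrix $\binom QY$, such that the $n\times n$ matrix of remainders $Y$ is invertible. Its {\it determinant} and {\it size} are
$$
D=|\det Y|,\qquad N=D^{1/n}\,|QY^{-1}|_\infty .
$$
Both depend only on the exterior product of the points, which is $O(\max(D,N^n))$. So only finitely many pairs $(D,N)$ lie in a bounded set. Hence
$$
\chi(H)=\min\{D:\ N\le H\},\qquad H\ge0,
$$
is a step function. It tends to zero, because a point with small $\by\ne\pmb0$ can be completed to a system by points $(\pmb0,\pmb e_i)$. Let $1=D_1>D_2>\dots$ be its values. For $n=1$ we have $N=|\bx|_\infty$, and $D_\nu=L_\nu$ under the hypothesis of Theorem A.

Finally, for $\varepsilon,T>0$ we put
$$
q(\varepsilon)=\min_{|\Theta-R|\le\varepsilon}\den R,\qquad
D(T)=\min_{|QY^{-1}|\le T}|\det Y|,\qquad
M(\Theta)=\sup_{\varepsilon>0}\frac{q(\varepsilon/2)}{q(\varepsilon)} .
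$$
We write $g_t(\bx,\by)=(\bx,e^t\by)$, and denote the Euclidean successive minima of $g_t\Lambda$ by $\lambda_1(t)\le\dots\le\lambda_d(t)$.

\sect{3. Main results.}

Our criterion contains Theorem A as the cases $m=1$ of ({\bf ii}) and $n=1$ of ({\bf iii}).

\begin{st}{Theorem 1.}
For all $m,n\ge1$ and every semistable $\Theta$, the following are equivalent:

{\rm({\bf i})} $\Theta$ is badly approximable;

{\rm({\bf ii})} $\sup_\nu q_{\nu+1}/q_\nu<\infty$;

{\rm({\bf iii})} $\inf_\nu D_{\nu+1}/D_\nu>0$.
\end{st}

It follows from a statement which needs no semistability: bounded ratios always force an exact power law, with the exponent determined by the linear relations.

\begin{st}{Theorem 2.}
For every $\Theta$ with an irrational entry, {\rm({\bf ii})} and {\rm({\bf iii})} are equivalent to each other and to each of the following:

{\rm({\bf iv})} $M(\Theta)<\infty$;

{\rm({\bf v})} $q(\varepsilon)\asymp_\Theta\varepsilon^{-\beta}$ for $0<\varepsilon\le1$;

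{\rm({\bf vi})} $\lambda_k(t)\asymp_\Theta e^{\sigma_kt}$ for all $t\ge0$ and $1\le k\le d$.
\end{st}

We prove both theorems in Sections 5--7. Remark 2 there shows that in Theorem 1 semistability cannot be weakened to (\ref{ti}).

There is also a criterion in terms of single vectors, provided that we take their directions into account. An {\it acute covering} of $\R^l$ is a finite family of cones $\mathcal K\subset\R^l\setminus\{\pmb0\}$ with non-empty interiors, such that the sets $\pm\mathcal K$ cover $\R^l\setminus\{\pmb0\}$ and the angle between two vectors of the same cone never exceeds a fixed $\varphi<\pi/2$. For $l=2$ three sectors suffice. For $l=1$ one half-line suffices, so the next result again contains Theorem A.

\begin{st}{Theorem 3.}
Fix acute coverings of $\R^m$ and $\R^n$. For a semistable $\Theta$, each of the following is equivalent to bad approximability:

$\bullet$ for every cone $\mathcal K$ of the first covering, the best approximations with $\bx\in\mathcal K$ satisfy {\rm(B)};

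$\bullet$ for every cone $\mathcal K$ of the second covering, the best approximations with $\by\in\mathcal K$ satisfy {\rm(C)}.
\end{st}

For the ordinary best approximations we have a complete list.

\begin{st}{Theorem 4.}
Fix $m,n$ and a subset $\Sigma$ of the conditions ${\rm(B)},{\rm(C)},({\rm B}^\top),({\rm C}^\top)$. The assertion ``every semistable matrix satisfying all conditions of $\Sigma$ is badly approximable'' is true in the following cases, and in no others:

{\rm({\bf a})} $\Sigma$ contains at least $m$ of the two conditions ${\rm(B)},({\rm C}^\top)$;

{\rm({\bf b})} $\Sigma$ contains at least $n$ of the two conditions ${\rm(C)},({\rm B}^\top)$;

{\rm({\bf c})} $m=n=2$, and $\Sigma$ contains one of ${\rm(B)},{\rm(C)}$ and one of $({\rm B}^\top),({\rm C}^\top)$.
\end{st}

Thus the four conditions together characterize bad approximability precisely when $\min(m,n)\le2$. Theorem 3 is proved in Section 8, and Theorem 4 in Sections 9 and 10. Our last result, proved in Section 11, is quantitative.

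\begin{st}{Theorem 5.}
For every semistable $\Theta$,
\begin{equation}\label{quant}
M(\Theta)^{-d(d-1)/2}\ll c(\Theta)\ll M(\Theta)^{-1}.
\end{equation}
For all $m,n$, each of the two bounds is attained, up to a factor depending only on $m,n$, by badly approximable matrices with arbitrarily large $M(\Theta)$.
\end{st}

{\bf Remark 1.} We shall see that $M(\Theta)\ll\sup q_{\nu+1}/q_\nu$, so the lower bound also holds with this supremum in place of $M(\Theta)$. We do not determine the best exponent for that variant. For $m=1$ the argument of \cite{AM} gives the exponent $n$.

\vskip0.3cm
We work in the parametric geometry of numbers of Schmidt and Summerer \cite{SS}. The weights $k(d-k)$ in Lemma 1 are borrowed from Eskin, Margulis and Mozes \cite{EMM}. A related potential, whose extremal subspace also lies at a gap between minima, is used by Lavrov \cite{La} to bound exponents. The connection between approximating subspaces and diagonal orbits, which lies behind Lemma 2, was developed by de Saxc\'e \cite{dS}. The examples in Theorems 4 and 5 rely on an existence theorem from \cite{DFSU}. All the other arguments use only classical theorems, mainly those of Minkowski and Mahler \cite{Ca}.

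\sect{4. Some notation.}

From now on $t\ge0$, and we often omit the argument $t$. By Minkowski's second theorem
$$
\lambda_1\cdots\lambda_d\asymp e^{nt},\qquad1\le\lambda_k\ll e^t .
$$
Put $\gamma_k=\lambda_{k+1}/\lambda_k$ and $S_k=\log(\lambda_1\cdots\lambda_k)$, with $S_0=0$. Dani's correspondence takes the form
\begin{equation}\label{dani}
c(\Theta)\asymp\inf_{t\ge0}\lambda_1^d\,e^{-nt}\asymp\inf_{t\ge0}\ \prod_{k=1}^{d-1}\gamma_k^{-(d-k)} .
\end{equation}
Indeed, $|g_t(\bx,\by)|^de^{-nt}\ge|\bx|^m|\by|^n$, and the two sides are comparable for $e^t=|\bx|/|\by|$ (if $\by=\pmb0$, let $t\to\infty$). Points with $|\by|>|\bx|$ contribute at least $1$ to either infimum, and both infima are $O(1)$.

Choose independent $\bz_1,\dots,\bz_d\in\Lambda$ with $|g_t\bz_k|=\lambda_k$, and let $V_k=V_k(t)$ be the span of $\bz_1,\dots,\bz_k$. A point of $g_t\Lambda$ outside $g_tV_k$ has length at least $\lambda_{k+1}$. Every point of $g_tV_k$ is within $d\lambda_k$ of $g_t\Lambda$. On an interval where $\gamma_k>1$, the subspace $V_k(t)$ is uniquely determined and locally constant, hence constant.

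Let $V$ be a rational subspace of dimension $k$, and let $\Delta$ be the covolume of $V\cap\Lambda$. Take an orthonormal basis $(\bx_i,\by_i)$, $1\le i\le k$, of $V$ which diagonalizes the form $|\bx|^2$. Then the $\bx_i$ are pairwise orthogonal, and so are the $\by_i$. Define
$$
\tau_i=\log\frac{|\bx_i|}{|\by_i|}\in[-\infty,+\infty],\qquad
f_V(t)=\log\Delta+\sum_{i=1}^k\max(\log|\bx_i|,\ t+\log|\by_i|).
$$
We call the $\tau_i$ the {\it critical times} of $V$. The function $f_V$ is convex and piecewise linear. Its right slope at $t$ is the number of $\tau_i\le t$, and its final slope is $s(V)$. Note that $f_{\{\pmb0\}}=0$ and $f_{\R^d}(t)=nt$.

The basis stays orthogonal under $g_t$. So $f_V(t)$ is the logarithm of the covolume of $g_t(V\cap\Lambda)$, up to $O(1)$. Minkowski's second theorem now gives
\begin{equation}\label{fS}
f_{V_k}(t)=S_k+O(1),\qquad f_V(t)\ge S_k+\log\gamma_k-O(1)\quad\text{if }\dim V=k,\ V\ne V_k .
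\end{equation}
In particular $\lambda_1^k\ll_V e^{s(V)t}$. Therefore
\begin{equation}\label{unst}
\lambda_1(t)e^{-nt/d}\to0\quad\text{as }t\to\infty,\qquad\text{if $\Theta$ is not semistable.}
\end{equation}
By (\ref{dani}), such a matrix is not badly approximable.

We call $(t,k)$ a {\it critical pair} if $t\ge0$, $0<k<d$, $\gamma_k(t)>1$, and $t$ is a critical time of $V_k(t)$. Let $G$ be the supremum of $\gamma_k(t)$ over the critical pairs, with $G=1$ if there are none.

\sect{5. Main geometric lemma.}

The gaps at the critical pairs control all the minima at all times.

\begin{st}{Lemma 1.}
If $G<\infty$, then
\begin{equation}\label{main}
\lambda_1(t)\cdots\lambda_k(t)\gg G^{-k(d-k)/2}\,e^{h(k)t}\qquad(t\ge0,\ 1\le k\le d),
\end{equation}
and {\rm({\bf vi})} holds.
\end{st}

Proof. Let $K=\frac12\log G+K_0$, where $K_0$ is large in terms of $d$. For a rational subspace $V$ of dimension $k$, $0\le k\le d$, put
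$$
\phi_V(t)=h(k)t-f_V(t)-Kk(d-k),\qquad\Phi(t)=\max_V\phi_V(t).
$$
The two trivial subspaces give $\phi_V\equiv0$. On a bounded interval only finitely many $\phi_V$ take a non-negative value, since this bounds the covolume of $V\cap\Lambda$. So $\Phi$ is continuous and piecewise linear, and its slopes belong to a finite set. By (\ref{fS}), $\Phi(0)=0$ if $K_0$ is large.

We claim that {\it if $\phi_V(t)=\Phi(t)$, then $t$ is not a critical time of $V$.} We may assume that $0<k<d$. The function $h$ is convex, and the second difference of $k(d-k)$ is $-2$. So the inequality $2\phi_V(t)\ge\phi_{V_{k-1}}(t)+\phi_{V_{k+1}}(t)$ and (\ref{fS}) give
$$
2K\le f_{V_{k-1}}(t)+f_{V_{k+1}}(t)-2f_V(t)\le S_{k-1}+S_{k+1}-2S_k+O(1)=\log\gamma_k+O(1).
$$
Thus $\log\gamma_k\ge\log G+K_0$ for large $K_0$. We also have $f_V(t)\le f_{V_k}(t)$, and so (\ref{fS}) forces $V=V_k$. Since $\gamma_k>G$, the pair $(t,k)$ is not critical. This proves the claim.

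By the claim, near each $t>0$ the function $\Phi$ is a maximum of finitely many linear functions. Hence $\Phi$ is convex. As it has finitely many slopes, it is linear on some ray $(t_0,\infty)$.

Take $V$ with $\phi_V=\Phi$ at a point of this ray. The set of points of the ray where $\phi_V=\Phi$ is closed. It is also open: near any of its points $\Phi-\phi_V$ is linear by the claim, is non-negative, and vanishes at that point. So $\Phi=\phi_V$ on the whole ray, and the final slope of $\Phi$ is $h(\dim V)-s(V)\le0$. By convexity $\Phi$ is non-increasing, whence $\Phi\le0$. The inequality $\phi_{V_k}(t)\le0$ together with (\ref{fS}) gives (\ref{main}).

If $(k,h(k))$ is a vertex of the graph of $h$, then $h(k)=s(V)$ for some rational $V$ of dimension $k$. So $S_k\le h(k)t+O_\Theta(1)$ by (\ref{fS}). As $S_k$ is convex in $k$, this bound holds for every $k$. Together with (\ref{main}) it gives $S_k=h(k)t+O_\Theta(1)$, which is ({\bf vi}). $\Box$

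\sect{6. Denominators and successive minima.}

Fix $t$. Let $a_k(u)$ and $b_k(u)$ be the numbers of critical times of $V_k(t)$ with $\tau_i\ge u$ and with $\tau_i\le u$, respectively, counted with multiplicity. Put
$$
\Pi(u)=\lambda_d^m\prod_{k=1}^{d-1}\gamma_k^{-a_k(u)},\qquad
\Pi^*(u)=e^{-nt}\lambda_d^n\prod_{k=1}^{d-1}\gamma_k^{-b_k(u)},
$$
where all the minima are taken at the time $t$.

\begin{st}{Lemma 2.}
For $|u-t|\le2$ we have
$$
q(e^{-u+1/3})\ll\Pi(u)\ll q(e^{-u}),\qquad D(e^{u+1/3})\ll\Pi^*(u)\ll D(e^u).
$$
\end{st}

Proof. Call a subspace admissible if $|\by|\le e^{-u}|\bx|$ on it. For $R=AQ^{-1}$ and $Y=\Theta Q-A$ we have $\Theta-R=YQ^{-1}$. So $q(e^{-u})$ is the least value of $|\det Q|$ over all matrices $\binom QY$ whose columns are $m$ independent points of $\Lambda$ with admissible span.

In the basis of Section 4, the form $|\bx|^2-e^{2u}|\by|^2$ on $V_k$ is diagonal, with $a_k=a_k(u)$ non-negative coefficients. By the law of inertia, every inclusion-maximal admissible subspace of $V_k$ has dimension $a_k$. Hence $a_0=0$, $a_d=m$ and $a_k-a_{k-1}\in\{0,1\}$. If $k_1<\dots<k_m$ are the indices with $a_k>a_{k-1}$, then
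$$
\Pi(u)=\lambda_{k_1}\cdots\lambda_{k_m}.
$$

Let $\Gamma$ be generated by $m$ independent points of $\Lambda$ with admissible span $U$. As $\dim(U\cap V_{k_j-1})\le j-1$, the $j$-th minimum of $g_t\Gamma$ is at least $\lambda_{k_j}$. So the covolume of $g_t\Gamma$ is $\gg\Pi(u)$. This covolume is $\asymp|\det Q|$, because $g_tU$ is the graph of an operator of norm at most $e^2$. Thus $q(e^{-u})\gg\Pi(u)$.

In the other direction, by successive extension we find admissible subspaces $U_1\subset\dots\subset U_m$ with $U_j\subset V_{k_j}$ and $\dim U_j=j$. By orthogonalization we choose $\bw_j\in g_tU_j$ whose $\bx$-components are orthonormal. For a large constant $\kappa$, take $\bw_j'\in g_t\Lambda$ with
$$
\left|\frac{\bw_j'}{\kappa\lambda_{k_j}}-\bw_j\right|\le\frac d\kappa .
$$
The points $\bw'_j$ span the graph of an operator of norm at most $e^{t-u}+O(1/\kappa)\le e^{t-u+1/3}$. The determinant of their $\bx$-components is $O(\kappa^m\Pi(u))$. So the points $g_t^{-1}\bw_j'$ show that $q(e^{-u+1/3})\ll\Pi(u)$.

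For the second pair of inequalities we interchange $\bx$ and $\by$ in this argument. Now a subspace is admissible if $|\bx|\le e^u|\by|$ on it, and $m,a_k$ are replaced by $n,b_k$. The factor $e^{-nt}$ appears because $g_t$ multiplies $\det Y$ by $e^{nt}$. $\Box$

\vskip0.3cm
If $(t,k)$ is a critical pair, then $\Pi(t+\frac13)\ge\gamma_k\Pi(t)$ and $\Pi^*(t-\frac13)\ge\gamma_k\Pi^*(t)$. By Lemma 2,
$$
q(e^{-t-1/3})\gg\gamma_k\,q(e^{-t+1/3}),\qquad D(e^{t-1/3})\gg\gamma_k\,D(e^{t+1/3}).
$$
Since $e^{2/3}<2$, we conclude that
\begin{equation}\label{GM}
G\ll M(\Theta),\qquad G\ll\sup_{T>0}\frac{D(T/2)}{D(T)} .
\end{equation}

\sect{7. Proof of Theorems 1 and 2.}

Put $\kappa=2\sqrt{mn}$, so that $|Z|_\infty\le|Z|\le\frac\kappa2|Z|_\infty$ for matrices $Z$ with $mn$ entries.

{\it Condition {\rm({\bf ii})} implies {\rm({\bf iv})}.} Let $R$ realize $q=q(\varepsilon)$. Let $\nu$ be the first index with $q_\nu\ge\kappa^mq$, and let $R'$ realize $\psi(q_\nu)$. Then $\den R'=q_\nu$ and
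$$
q_\nu^{1/m}|\Theta-R'|_\infty\le q^{1/m}|\Theta-R|_\infty .
$$
So $|\Theta-R'|\le\varepsilon/2$. As $q_{\nu-1}<\kappa^mq$, we get $M(\Theta)\le\kappa^m\sup_jq_{j+1}/q_j$.

{\it Each of {\rm({\bf iii})} and {\rm({\bf iv})} implies {\rm({\bf vi})}.} By Lemma 1 it is enough to show that $G<\infty$. For ({\bf iv}) this follows from (\ref{GM}). Suppose that $D_{\nu+1}\ge\delta D_\nu$ for all $\nu$, with $\delta>0$. Take a system of determinant $D$ and size $N$ which realizes $D(T)$. If $\kappa^nD\ge1$, then $D(T/2)\le1\le\kappa^nD$. Otherwise let $\nu$ be the last index with $D_\nu\ge\kappa^nD$. Since $D_\nu>D\ge\chi(N)$, there is a system $\binom{Q'}{Y'}$ of determinant $D_\nu$ and of size less than $N$. It satisfies
$$
|Q'Y'^{-1}|\le\frac\kappa2\,ND_\nu^{-1/n}\le\frac T2 .
$$
Hence $D(T/2)\le D_\nu\le\delta^{-1}\kappa^nD(T)$, and $G<\infty$ by (\ref{GM}).

{\it Condition {\rm({\bf vi})} implies {\rm({\bf v})}.} If $\sigma_k<\sigma_{k+1}$, then $\gamma_k\to\infty$, so $V_k(t)$ is eventually a fixed subspace $V$. By (\ref{fS}), $s(V)=h(k)$. Thus $a_k(u)=k-h(k)$ and $b_k(u)=h(k)$ for large $t$ and $|u-t|\le2$. If $\sigma_k=\sigma_{k+1}$, then $\gamma_k\asymp_\Theta1$, and we may substitute the same values of $a_k,b_k$ at the cost of a bounded factor. Therefore
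$$
\Pi(u)\asymp_\Theta\prod_{k=1}^d\lambda_k^{1-\sigma_k}\asymp_\Theta e^{\beta t},\qquad
\Pi^*(u)\asymp_\Theta e^{-nt}\prod_{k=1}^d\lambda_k^{\sigma_k}\asymp_\Theta e^{-\beta t}.
$$
Lemma 2 gives ({\bf v}), and also
\begin{equation}\label{DT}
D(T)\asymp_\Theta T^{-\beta}\qquad(T\ge1).
\end{equation}

{\it Condition {\rm({\bf v})} implies {\rm({\bf ii})}.} As $q(\varepsilon)\to\infty$ for $\varepsilon\to0$, we have $0<\beta\le mn/d<\min(m,n)$. Every $R$ satisfies $|\Theta-R|\gg_\Theta(\den R)^{-1/\beta}$. For every $H\ge1$ some $R$ satisfies $\den R\le H$ and $|\Theta-R|\ll_\Theta H^{-1/\beta}$. So $\psi(H)\asymp_\Theta H^{1/m-1/\beta}$, with a negative exponent. Since $\psi$ is constant on $[q_\nu,q_{\nu+1})$, we get ({\bf ii}).

{\it Condition {\rm({\bf vi})} implies {\rm({\bf iii})}.} Put $\rho=1/\beta-1/n>0$. By (\ref{DT}), a system with $D<D(1)$ has $|QY^{-1}|\gg_\Theta D^{-1/\beta}$, and so $N\gg_\Theta D^{-\rho}$. A system realizing $D(T)$ has $N\ll_\Theta T^{\beta\rho}$. Hence $\chi(H)\asymp_\Theta H^{-1/\rho}$ for large $H$. Comparing the values of $\chi$ on the two sides of a discontinuity, we get ({\bf iii}).

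This proves Theorem 2. If $\Theta$ is semistable, then all $\sigma_k=n/d$, and ({\bf vi}) is equivalent to ({\bf i}) by (\ref{dani}). Theorem 1 follows. $\Box$

\vskip0.3cm
{\bf Remark 2.} Let $\Theta$ be the block diagonal $2\times3$ matrix with badly approximable blocks of sizes $1\times2$ and $1\times1$. It satisfies (\ref{ti}). The lattice $g_t\Lambda$ is an orthogonal sum, with three minima of order $e^{t/3}$ and two of order $e^{t/2}$. By (\ref{fS}), and since the three-dimensional summand has $s(V)=1$, the slopes of $h$ are $\frac13,\frac13,\frac13,\frac12,\frac12$. So ({\bf ii})--({\bf vi}) hold with $\beta=\frac76<\frac65$, while ({\bf i}) fails.

\sect{8. Proof of Theorem 3: approximation in cones.}

Let $\mathcal S$ be as in Section 1. The logarithm of the least sup-norm of a point of $g_t\mathcal S$ is
$$
p_{\mathcal S}(t)=\min_\nu\max(\log X_\nu,\ t+\log L_\nu).
$$
This function has slope $1$ on intervals of lengths $\log(X_{\nu+1}/X_\nu)$, alternating with slope $0$ on intervals of lengths $\log(L_\nu/L_{\nu+1})$. So (B) means that the intervals of slope $1$ have bounded lengths, and (C) means the same for slope $0$. This observation is due to Schmidt, see \cite[Section 3.1]{MMS}.

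\begin{st}{Lemma 3.}
Fix $\kappa\ge1$. Consider a sequence of triples $(t,r,r')$ with $r\gg1$, $r'\ll e^t$ and $r'/r\to\infty$, such that $g_t\mathcal S$ contains a point of length at most $r$.

$\bullet$ If all points of $g_t\mathcal S$ shorter than $r'$ satisfy $|\bx|\le\kappa|\by|$, then {\rm(B)} fails for $\mathcal S$.

$\bullet$ If all of them satisfy $|\by|\le\kappa|\bx|$, then {\rm(C)} fails for $\mathcal S$.
\end{st}

Proof. There is an index $j$ with $X_j\le r$ and $e^tL_j\le r$. In the first case let $\nu\ge j$ be the last index with $X_\nu\le d\kappa r$. The image under $g_t$ of the next best approximation has $|\bx|>d\kappa r$ and $|\by|\le dr$. So its length is at least $r'$, and $X_{\nu+1}\gg r'$. Thus $\nu\to\infty$ and $X_{\nu+1}/X_\nu\to\infty$.

In the second case let $\nu\le j$ be the first index with $e^tL_\nu\le d\kappa r$. Then $L_\nu\ll\kappa r/r'$, so $\nu\to\infty$. The image of the preceding best approximation has $|\by|>d\kappa r$ and $|\bx|\le dr$. Hence $e^tL_{\nu-1}\gg r'$, and $L_{\nu-1}/L_\nu\to\infty$. $\Box$

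\vskip0.3cm
Now let $\Theta$ be semistable, and let $\mathcal S$ be one of the sets in Theorem 3. By (\ref{ti}) and Kronecker's theorem, for every $\varepsilon>0$ there is a finite set $F\subset\Z^m$ with $\Theta F$ $\varepsilon$-dense modulo $\Z^n$. The integer translates of $F$ have the same property, and every cone in $\R^m$ with non-empty interior contains one of them. So, for cones of either covering, $\by$ takes arbitrarily small values on $\mathcal S$, as required in Section 1.

If $\Theta$ is badly approximable, all the minima are of order $e^{nt/d}$. Every ball of radius $d\lambda_d$ meets $g_t\Lambda$, and so $p_{\mathcal S}(t)=nt/d+O_{\Theta,\mathcal K}(1)$. Hence both (B) and (C) hold for $\mathcal S$.

If $\Theta$ is not badly approximable, Lemma 1 gives a sequence of critical pairs $(t,k)$ with $\gamma_k\to\infty$. For such a pair take the basis vector of $V_k$ with $\tau_i=t$, apply $g_t$ and normalize. We obtain $\bv=(\bx_0,\by_0)\in g_tV_k$ with $|\bx_0|=|\by_0|=1$. The orthogonality relations of Section 4 give
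\begin{equation}\label{tang}
\langle\bx,\bx_0\rangle=\langle\by,\by_0\rangle\qquad\text{for all }(\bx,\by)\in g_tV_k .
\end{equation}
Let $\varphi<\pi/2$ serve for both coverings. Put $\eta=(\pi/2-\varphi)/2$ and $\kappa=2d/\sin\eta$. Take $(\bx',\by')\in g_t\Lambda$ within $d\lambda_k$ of $\kappa\lambda_k\bv$. The angle between $\bx'$ and $\bx_0$ is at most $\eta$, and so is the angle between $\by'$ and $\by_0$.

Changing the signs of both points if necessary, and passing to a subsequence, we may assume that $\bx'$ lies in a fixed cone $\mathcal K$ of the first covering. Every $\bx\in\mathcal K$ makes an angle at most $\pi/2-\eta$ with $\bx_0$. By (\ref{tang}), the points of $g_tV_k$ with $\bx\in\mathcal K$ satisfy $|\bx|\sin\eta\le|\by|$. Lemma 3 with $r=2\kappa\lambda_k$ and $r'=\lambda_{k+1}$ shows that (B) fails in this cone. The same argument with $\by'$ shows that (C) fails in a cone of the second covering. $\Box$

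\sect{9. Proof of Theorem 4: sufficiency.}

Let $\Lambda^\top\subset\R^n\oplus\R^m$ be the lattice of $\Theta^\top$, on which $g_t$ again multiplies the remainder by $e^t$. For $(\bx,\by)\in g_t\Lambda$ and $(\bw,\bv)\in g_t\Lambda^\top$ we have
\begin{equation}\label{pair}
\langle\bx,\bv\rangle-\langle\by,\bw\rangle\in e^t\Z .
\end{equation}
This pairing identifies $e^{-t}g_t\Lambda^\top$ isometrically with the dual of $g_t\Lambda$. By Mahler's theorem the minima of $g_t\Lambda^\top$ satisfy
\begin{equation}\label{mahler}
\lambda_k^\top\asymp e^t/\lambda_{d+1-k}.
\end{equation}
Suppose that $\Theta$ is semistable but not badly approximable. We must show that a condition of $\Sigma$ fails.

{\it Cases {\rm({\bf a})} and {\rm({\bf b})}.} By Lemma 1 there are critical pairs $(t,k)$ with $\gamma_k\to\infty$. We may assume that the numbers $a=a_k(t)\in[1,m]$ and $b=b_k(t)\in[1,n]$ are the same for all of them.

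If $a=1$, no critical time of $V_k$ exceeds $t$, so $|\bx|\le|\by|$ on $g_tV_k$. Then (B) fails, by Lemma 3 with $r=\lambda_k$, $r'=\lambda_{k+1}$. In the same way (C) fails if $b=1$.

Next put $r'=e^t/\lambda_k$ and $r=\lambda_1^\top\ll r'/\gamma_k$. By (\ref{pair}), a point $(\bw,\bv)\in g_t\Lambda^\top$ shorter than $r'$ satisfies $\langle\bx,\bv\rangle=\langle\by,\bw\rangle$ at $g_t\bz_1,\dots,g_t\bz_k$, and hence on $g_tV_k$. If $a=m$, then $g_tV_k$ contains a point with $\bx=\bv$ and $|\by|\le|\bv|$. This gives $|\bv|\le|\bw|$, and $({\rm C}^\top)$ fails by Lemma 3. If $b=n$, we get $|\bw|\le|\bv|$ in the same way, and $({\rm B}^\top)$ fails.

Thus for $m=1$ both (B) and $({\rm C}^\top)$ fail, and for $m=2$ at least one of them fails. The same holds for $n$ and the conditions (C), $({\rm B}^\top)$.

{\it Case {\rm({\bf c})}.} For large $t$, take a best approximation whose image under $g_t$ has the least sup-norm. Under (B) the next one has an image of comparable length, and under (C) the preceding one does. Consecutive best approximations are not proportional, so $\gamma_1\ll_\Theta1$. The same argument for $\Theta^\top$ and (\ref{mahler}) give $\gamma_3\ll_\Theta1$. So, if all conditions of $\Sigma$ hold, then $\gamma_2$ is unbounded and $\log\gamma_2=t-S_2+O_\Theta(1)$.

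On a component $I$ of the set $\{t>0:\gamma_2>1\}$ the plane $V=V_2$ is constant, and
$$
\log\gamma_2=t-f_V(t)+O_\Theta(1)
$$
uniformly in $I$. The function $t-f_V(t)$ has slopes $1,0,-1$ before, between and after the critical times $\tau_1\le\tau_2$ of $V$. As $s(V)\ge1$, it is bounded above on $I$. Hence $\gamma_2$ takes arbitrarily large values on bounded components. At their endpoints $\gamma_2\ll1$. So for a sequence of components we have $\tau_1,\tau_2\in I$ and $\gamma_2(\tau_1),\gamma_2(\tau_2)\to\infty$. Now $|\by|\le|\bx|$ on $g_{\tau_1}V$, and $|\bx|\le|\by|$ on $g_{\tau_2}V$. By Lemma 3 both (B) and (C) fail, a contradiction. $\Box$

\sect{10. Proof of Theorem 4: construction of examples.}

A {\it template} is a continuous piecewise linear map $(P_1,\dots,P_d):[0,\infty)\to\R^d$ such that

$\bullet$ $P_1\le\dots\le P_d$ and $P_1(t)+\dots+P_d(t)=nt$;

$\bullet$ all slopes of each $P_k$ belong to $[0,1]$;

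$\bullet$ on an interval where $P_k<P_{k+1}$, the sum $F_k=P_1+\dots+P_k$ is convex and has integer slopes.

\noindent
The following result of Das, Fishman, Simmons and Urba\'nski extends a theorem of Roy. We have rescaled the time and the lattices to fit our normalization.

\begin{st}{Theorem B \cite[Theorem 4.2]{DFSU}.}
For every template there is an $n\times m$ matrix $\Theta$ such that all the differences $\log\lambda_k(t)-P_k(t)$ are bounded.
\end{st}

We say that a template is {\it level} at $t$ if all $P_k(t)=nt/d$. Pieces of templates which are level at both ends can be concatenated, after shifting time by some $t_0$ and values by $nt_0/d$.

Let $0<k<d$, and let $j$ be an integer with $j<kn/d<j+1$. We define an {\it excursion of type $(k,j)$ and height $\mu$}. It starts level and has $P_1=\dots=P_k$ and $P_{k+1}=\dots=P_d$. The slopes of $(P_1,P_d)$ are
\begin{equation}\label{exc}
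\text{first }\ \Big(\frac jk,\ \frac{n-j}{d-k}\Big),\qquad\text{and then }\ \Big(\frac{j+1}k,\ \frac{n-j-1}{d-k}\Big).
\end{equation}
The change occurs when $P_d-P_1=\mu$, and the excursion ends when it is level again. The slopes lie in $[0,1]$, because $\max(0,k-m)<kn/d<\min(k,n)$. So an excursion is a piece of a template.

To the conditions ${\rm(B)},{\rm(C)},({\rm B}^\top),({\rm C}^\top)$ we attach, in this order, the segments
$$
[0,\tfrac1m],\qquad[0,\tfrac1n],\qquad[1-\tfrac1n,1],\qquad[1-\tfrac1m,1].
$$
The segments of $\Sigma$ cover $[0,1]$ only if one of them has length $1$, or two at opposite ends have length $\frac12$. These are the cases ({\bf a}), ({\bf b}), ({\bf c}). In any other case take an uncovered irrational $\theta\in(0,1)$, and put
$$
i=\lfloor m\theta\rfloor,\qquad j=\lfloor n\theta\rfloor,\qquad k=i+j+1 .
$$
From $jm<(i+1)n$ and $in<(j+1)m$ we get $j<kn/d<j+1$. Concatenate the excursions of type $(k,j)$ and heights $1,2,3,\dots$, and take $\Theta$ from Theorem B. By (\ref{dani}) it is not badly approximable. By (\ref{unst}) it is semistable, since the template is level at arbitrarily large times.

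By (\ref{mahler}), the functions $p_{\mathcal S}$ for the ordinary best approximations of $\Theta$ and $\Theta^\top$ differ by bounded amounts from $P_1(t)$ and $t-P_d(t)$. Now we read off from (\ref{exc}):

$\bullet$ if ${\rm(B)}\in\Sigma$, then $i\ge1$, and both slopes of $P_1$ are less than $1$;

$\bullet$ if ${\rm(C)}\in\Sigma$, then $j\ge1$, and both slopes of $P_1$ are positive;

$\bullet$ if $({\rm B}^\top)\in\Sigma$, then $j\le n-2$, and both slopes of $t-P_d$ are less than $1$;

$\bullet$ if $({\rm C}^\top)\in\Sigma$, then $i\le m-2$, and both slopes of $t-P_d$ are positive.

\noindent
By the observation at the beginning of Section 8, all conditions of $\Sigma$ hold. $\Box$

\sect{11. Proof of Theorem 5.}

The lower bound in (\ref{quant}) follows from (\ref{main}) with $k=1$, together with (\ref{dani}) and (\ref{GM}). For $\varepsilon>1$ we have $q(\varepsilon/2)\ll1$. For $\varepsilon=e^{-t}\le1$, Lemma 2 gives
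\begin{equation}\label{up}
\frac{q(\varepsilon/2)}{q(\varepsilon)}\ll\frac{\Pi(t+2)}{\Pi(t)}=\prod_{k=1}^{d-1}\gamma_k^{r_k},
\end{equation}
where $r_k=a_k(t)-a_k(t+2)$ counts the critical times of $V_k(t)$ in $[t,t+2)$. Since $m-(d-k)\le a_k(u)\le m$, we have $r_k\le d-k$. So (\ref{dani}) gives the upper bound.

For the examples we need Theorem B with a uniform constant. Uniform versions appear in \cite{DFSU}; we deduce the one we need from the statement above.

\begin{st}{Lemma 4.}
Consider a countable family of templates, each of which is level at $0$ and at all large $t$. There is a constant $C_0$ such that, for every template of the family, some matrix satisfies $|\log\lambda_k(t)-P_k(t)|\le C_0$ for all $k$ and $t\ge0$.
\end{st}

Proof. Concatenate initial pieces of the templates, so that each template occurs with arbitrarily long pieces. Apply Theorem B to the result, and let $\Lambda_*$ be the lattice of the matrix obtained.

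Fix a template $P$ of the family, and let $t_j$ be the starting times of its longer and longer pieces. By Mahler's compactness theorem the unimodular lattices $e^{-nt_j/d}g_{t_j}\Lambda_*$ have a limit point $\Lambda'$. The logarithms of the minima of $g_t\Lambda'$ differ from $P_k(t)$ by a bounded amount. Here and below the bounds do not depend on $P$.

In particular $\Lambda'=W\Z^d$ with a bounded matrix $W$ of determinant $\pm1$. By Laplace expansion we can order the columns so that the lower right $n\times n$ block $W_{22}$ has a bounded inverse. Put
$$
\Theta=-W_{22}^{-1}W_{21},\qquad Z=W\begin{pmatrix}I&0\\ \Theta&-I\end{pmatrix}.
$$
Then $\Lambda'=Z\Lambda$, where $\Lambda$ is the lattice of $\Theta$, and the lower left block of $Z$ vanishes. So the maps $g_tZg_t^{-1}$, $t\ge0$, and their inverses are bounded. They take $g_t\Lambda$ to $g_t\Lambda'$, and the lemma follows. $\Box$

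\vskip0.3cm
We use two families of templates, depending on positive integers $\mu$ and $\ell$. A template of the first family is one excursion of type $(d-1,n-1)$ and height $\mu$, after which it stays level.

For the second family, pass from the word $0^m1^n$ to the word $1^n0^m$ in $mn$ steps, each replacing an adjacent pair $01$ by $10$. Perform the steps at the times $4\ell,8\ell,\dots,4mn\ell$. Define continuous functions $\tilde P_k$ on $\R$ by requiring that
$$
\tilde P_k(0)=\Big(k-\frac{d+1}2\Big)\mu
$$
and that the slope of $\tilde P_k$ is the current $k$-th letter. The sums $\tilde F_k=\tilde P_1+\dots+\tilde P_k$ are convex with integer slopes, $\tilde F_0=0$ and $\tilde F_d(t)=nt$. At each step exactly one of them changes its slope, and the change is $1$.

For each $t$ let $k\mapsto F_k(t)$ be the greatest convex minorant of $k\mapsto\tilde F_k(t)$. Its increments are
$$
P_k=F_k-F_{k-1}=\max_{0\le i<k}\ \min_{k\le j\le d}\frac{\tilde F_j-\tilde F_i}{j-i}.
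$$
They are ordered and piecewise linear, with slopes in $[0,1]$. Where $P_k<P_{k+1}$ we have $F_k=\tilde F_k$. For $0<k<d$ the first slope of $\tilde F_k$ is less than $kn/d$ and the last one is greater. So $P$ is level for all large $|t|$, and after a shift it is a template as in Lemma 4. We call the shifted time $0$ its {\it centre}.

Apply Lemma 4 to the union of the two families, with all $\mu$ and $\ell$. The matrices obtained are badly approximable by (\ref{dani}), and $C_0$ depends only on $m,n$. By (\ref{fS}) there is $C_1=C_1(m,n)\ge C_0$ with $|f_{V_k(t)}(t)-F_k(t)|\le C_1$. Now fix $\ell>2C_1+2$ and let $\mu$ be large.

Suppose that $P_{k+1}(t)-P_k(t)\ge4\ell$. Then $t\ge4\ell$, and on $[t-3\ell,t+3\ell]$ this difference is at least $\ell>2C_0$. So $V=V_k$ is constant there, and $f_V$, $F_k$ are convex functions with integer slopes which differ by at most $C_1$. Their difference quotients over a step $\ell$ differ by less than $1$. Hence for $|u-t|\le2\ell$,
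$$
F_k'\big((u-\ell)+\big)\le f_V'(u-)\le f_V'(u+)\le F_k'\big((u+\ell)-\big),
$$
and the same holds with $f_V$ and $F_k$ interchanged. We conclude:

\vskip0.2cm
$(*)$ {\it the total jump of the slope of either function on $[t,t+2]$ is at most the total jump of the slope of the other on $[t-\ell,t+2+\ell]$.}
\vskip0.2cm

In the first family $c(\Theta)\asymp e^{-\mu}$ by (\ref{dani}). At the top of the excursion $F_{d-1}$ has a corner. By $(*)$ there is a critical pair $(t,d-1)$ at a bounded distance from the top. So $M(\Theta)\gg G\gg e^\mu$, and the upper bound in (\ref{quant}) is attained.

In the second family we use (\ref{up}). The indices with $P_{k+1}(t)-P_k(t)<4\ell$ contribute a bounded factor. For the other indices $F_k=\tilde F_k$ on $[t-\ell,t+2+\ell]$. This segment is shorter than $4\ell$, so it contains at most one step. By $(*)$, the sum of $r_k$ over these indices is at most $1$. It can equal $1$ only at a bounded distance from the centre, where $P=\tilde P$ and all $\gamma_k\asymp e^\mu$. Hence $M(\Theta)\ll e^\mu$.

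On the other hand, (\ref{dani}) at the centre gives $c(\Theta)\ll e^{-\mu d(d-1)/2}$. Together with the lower bound in (\ref{quant}), these two estimates yield $M(\Theta)\asymp e^\mu$ and $c(\Theta)\asymp M(\Theta)^{-d(d-1)/2}$. $\Box$

\end{document}
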